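# Stationary distributions and Euler limit of the Arndt–Heinzel–Rittenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all translation-invariant stationary distributions of the two-species exclusion process of Arndt, Heinzel and Rittenberg on $\mathbb Z$, for all values of the rates. Let $q$ be the backward exchange rate. If $q<1$, there is exactly one spatially ergodic stationary distribution for each choice of positive densities. If $q\ge1$, there is none in which both species and the vacancies coexist. The proof treats the blocks of particles between vacancies as queues in series, with matrix product weights. For $q<1$ we then derive the system of two conservation laws which governs the densities on the Euler scale, for as long as its solution is smooth. For $q\ge1$ we show that every profile with positive densities is frozen on that scale, for all times.

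## 1 Introduction and main results

The *AHR model* [1, 2] describes positive and negative charges driven in opposite directions along a line. It is a standard example of a driven system with two conservation laws, and has served as a test case for theories of condensation [18, 23] and of fluctuating hydrodynamics [14].

A configuration is an element $\eta\in\{\oplus,\ominus,0\}^{\mathbb Z}$, where $0$ denotes a vacancy. Fix $\alpha,\beta>0$ and $q\ge0$. Neighbouring symbols are exchanged at the following rates:

$$
\oplus\ominus\xrightarrow{\ 1\ }\ominus\oplus,\qquad
\ominus\oplus\xrightarrow{\ q\ }\oplus\ominus,\qquad
\oplus\,0\xrightarrow{\ \beta\ }0\,\oplus,\qquad
0\,\ominus\xrightarrow{\ \alpha\ }\ominus\,0 .
\tag{1.1}
$$

Our normalisation is that of [23]; the parameter called $q$ in [1, 2] is our $1/q$.

On a finite ring the stationary distribution has a matrix product form. Two basic questions about the large system have remained open. Does the process on $\mathbb Z$ have stationary states other than those given by the matrix product? Do the densities obey the conservation laws obtained by assuming local equilibrium? For general rates the usual coupling methods do not apply, and the stationary states are not product measures. Even for $q=0$, the recent analysis of the conservation laws by Cantini and Zahra [6] takes their validity as a working hypothesis.

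We obtain three results:

- a complete list of the translation-invariant stationary distributions, for all rates (Theorem 1.1);
- for $q<1$, the Euler limit up to the appearance of shocks (Theorem 1.2);
- for $q\ge1$, the Euler limit for all times, which is that nothing moves (Theorem 1.3).

We do not treat the case $q<1$ after shocks have formed.

### 1.1 Boxes and stationary distributions

Let $\mathcal W$ be the set of finite words in the letters $\oplus,\ominus$, including the empty word $\varnothing$. Write $|w|$ for the length of $w$, and $n(w)=(n_+(w),n_-(w))$ for its numbers of letters of each kind. The vacancies cut a configuration into words, which we call *boxes*.

There is a unique positive function $W$ on $\mathcal W$ satisfying $W(\varnothing)=1$ and

$$
\begin{gathered}
\alpha W({\ominus}w)=W(w),\qquad \beta W(w{\oplus})=W(w),\\
W(u{\oplus}{\ominus}v)=qW(u{\ominus}{\oplus}v)+W(u{\oplus}v)+W(u{\ominus}v)
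\end{gathered}
\tag{1.2}
$$

for all words $u,v,w$ (see Section 2). For $a,b\ge0$ let

$$
Z(a,b)=\sum_w a^{n_+(w)}b^{n_-(w)}W(w),\qquad
P_{a,b}(w)=\frac{a^{n_+(w)}b^{n_-(w)}W(w)}{Z(a,b)},
$$

where the second definition requires $Z(a,b)<\infty$. Let $\mathcal D$ be the set of $(a,b)\in(0,\infty)^2$ for which $P_{a,b}$ is defined and $|w|$ has finite mean. Write $m=(m_+,m_-)$ for the mean of $n(w)$.

For $(a,b)\in\mathcal D$, let $\nu_{a,b}$ be the translation-invariant distribution under which, given a vacancy at the origin, the boxes are i.i.d. with law $P_{a,b}$. It is spatially ergodic, and its particle densities are

$$
\rho_\pm=\frac{m_\pm}{1+m_++m_-}.
\tag{1.3}
$$

Let $\Delta=\{(\rho_+,\rho_-):\rho_\pm>0,\ \rho_++\rho_-<1\}$.

**Theorem 1.1.** *Let $\alpha,\beta>0$ and $q\ge0$. The translation-invariant stationary distributions of the process on $\mathbb Z$ are precisely the mixtures of*

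*(i) the i.i.d. distributions which use at most two of the three symbols, and*

*(ii) the distributions $\nu_{a,b}$ with $(a,b)\in\mathcal D$.*

*If $q\ge1$, then $\mathcal D$ is empty. If $q<1$, then $\mathcal D$ is open, and (1.3) is an analytic bijection from $\mathcal D$ onto $\Delta$ with analytic inverse.*

### 1.2 The Euler limit for $q<1$

By Theorem 1.1 we may regard $a$ and $b$ as functions of $\rho\in\Delta$. They are the rates at which positive and negative particles cross a given vacancy, so the vacancies have velocity $b-a$. The conservation laws are

$$
\partial_t\rho_\pm+\partial_xJ_\pm(\rho)=0,\qquad
J_+=a+\rho_+(b-a),\quad J_-=-b+\rho_-(b-a).
\tag{1.4}
$$

For $q=0$, the substitution $a=z_\beta(1-z_\alpha)$, $b=z_\alpha(1-z_\beta)$ gives the currents of [6].

It is convenient to use a coordinate $y\in\mathbb R/\mathbb Z$ which counts vacancies. Consider the system

$$
\partial_tm_++\partial_ya=0,\qquad \partial_tm_--\partial_yb=0.
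\tag{1.5}
$$

Given a $C^1$ solution, define $X(t,y)$ for $y\in\mathbb R$ by

$$
X(0,0)=0,\qquad \partial_yX=1+m_++m_-,\qquad \partial_tX=b-a,
$$

and define $\rho(t,X(t,y))$ by (1.3). Then

$$
\rho_+dx-J_+dt=m_+dy-a\,dt,\qquad \rho_-dx-J_-dt=m_-dy+b\,dt.
$$

These forms are closed, so $\rho$ solves (1.4). Up to scaling, every periodic $C^1$ solution of (1.4) with values in $\Delta$ arises in this way. The system is strictly hyperbolic, and every smooth initial profile gives a smooth solution on some time interval (see Section 5).

Now consider the process on a ring with $K$ vacancies and boxes $w_k$, $k\in\mathbb Z_K$, where $w_k$ lies between vacancies $k$ and $k+1$. Let $\mu^K_t$ be the law of the boxes at time $Kt$. Unroll the ring to a periodic configuration $\eta_s$ on $\mathbb Z$, with vacancy $0$ at the origin at time $s=0$. We write $H$ for relative entropy.

**Theorem 1.2.** *Let $q<1$, and let $(a,b):[0,T]\times\mathbb R/\mathbb Z\to\mathcal D$ be a $C^1$ solution of (1.5). Put*

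$$
P^K_t=\bigotimes_{k\in\mathbb Z_K}P_{a(t,k/K),\,b(t,k/K)}.
$$

*If $H(\mu_0^K\mid P_0^K)=o(K)$, then $\sup_{t\le T}H(\mu^K_t\mid P^K_t)=o(K)$. Moreover, for every $t\le T$ and every continuous $\varphi$ with compact support,*

$$
\frac1K\sum_{x\in\mathbb Z}\varphi(x/K)\,\mathbf 1\{\eta_{Kt}(x)=\oplus\}\longrightarrow\int\varphi(x)\rho_+(t,x)\,dx
$$

*in probability, and likewise for $\ominus$ and $\rho_-$.*

The hypothesis holds for $P_0^K$ conditioned on any event of probability $e^{-o(K)}$. In particular, the numbers of particles may be fixed.

### 1.3 Freezing for $q\ge1$

Equal symbols are never exchanged, so we can follow each particle and each vacancy individually. Let $Y_x(s)$ be the position at time $s$ of the one which starts at $x$.

**Theorem 1.3.** *Let $q\ge1$. Start the process on $\mathbb Z$ from configurations $\eta^N$ such that, for every symbol $\sigma$ and every bounded interval $I$ of positive length,*

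$$
\liminf_{N\to\infty}N^{-1}\#\{x\in NI:\eta^N(x)=\sigma\}>0.
$$

*Then for all $R,T>0$,*

$$
\frac1N\max_{|x|\le RN}\ \sup_{s\le TN}|Y_x(s)-x|\longrightarrow0\quad\text{in probability.}
$$

So the Euler equation is $\partial_t\rho=0$. No local equilibrium is assumed here, and the borderline case $q=1$ is included.

**Corollary 1.4.** *Let $q\ge1$. Let the initial law be translation-invariant and ergodic, with all three densities positive. Then the time average over $[0,T]$ of the probability that a given bond joins a particle to a vacancy tends to $0$ as $T\to\infty$. If $q>1$, the time-averaged law converges to the mixture of the three constant configurations, with the initial densities as weights.*

### 1.4 Related work

The relations (1.2) are those of Derrida, Evans, Hakim and Pasquier [7]. The matrix product solution on the ring is due to Arndt, Heinzel and Rittenberg [1, 2], who also described the phase-separated states for $q>1$. Evans, Kafri, Koduvely and Mukamel [11] identified the same cyclic blocking mechanism in the ABC model.

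Rajewsky, Sasamoto and Speer [23] computed the grand canonical current for $\alpha=\beta$ and equal densities. Their analysis rested on an assumption which was then studied by Sasamoto and Zagier [25]. Our Proposition 3.1, on the range of densities, is a version of that analysis for general parameters. Factorisation of the stationary state at the middle species goes back to [8, 12], and Kafri, Levine, Mukamel, Schütz and Török [18] compared the boxes with the sites of a zero-range process.

To our knowledge, results like Theorems 1.1 and 1.2 were previously available only at special parameter values.

- When $q=0$ and $\alpha=\beta=1$, the model consists of two coupled totally asymmetric exclusion processes. Uniqueness then follows by coupling [13, 26].
- When $\alpha+\beta=1-q$, product measures are stationary. The theorem of Tóth and Valkó [27] then gives the Euler limit in the smooth regime.
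- Fritz and Tóth [15] went beyond shocks for $q=0$ and $\alpha=\beta=1/2$, after adding a strong symmetric stirring to the dynamics.

Several of our tools are classical. Lemma 4.1 is a form of Kelly's quasi-reversibility [19]. Section 4.2 bounds a bulk entropy production by boundary terms, following Holley and Stroock [17], with a use of Jensen's inequality as in Donsker and Varadhan [10]. Section 5 follows the relative entropy method of Yau [28]; see [9, 16] for its use in multi-species zero-range processes.

### 1.5 Plan of the paper

Section 2 gives the algebraic properties of $W$. In Section 3 we write $W$ in terms of a queue-length process and describe $\mathcal D$. Section 4 contains the main step, a classification of the stationary laws of the sequence of boxes, and the proof of Theorem 1.1. Theorem 1.2 is proved in Section 5, and the results for $q\ge1$ in Section 6. We finish in Section 7 with some open questions.

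## 2 Matrix product weights

Consider the algebra generated by $D$ and $E$, subject to

$$
DE=qED+D+E.
\tag{2.1}
$$

As a rewriting rule, (2.1) terminates and has no overlaps. So the monomials $E^iD^j$ form a basis [3]. Every product of generators is a non-zero combination of them with non-negative coefficients.

Identify $\oplus$ with $D$ and $\ominus$ with $E$, and let $W$ be the linear functional with $W(E^iD^j)=\alpha^{-i}\beta^{-j}$. This is positive on words, and is the unique solution of (1.2).

Define

$$
j_+(w)=\beta\,\mathbf 1\{w\text{ ends with }\oplus\},\qquad
j_-(w)=\alpha\,\mathbf 1\{w\text{ begins with }\ominus\}.
$$

These are the rates at which particles leave a box. By (1.2), their means under $P_{a,b}$ are $a$ and $b$. Define also

$$
r_+({\oplus}w)=\frac{W(w)}{W({\oplus}w)},\qquad r_-(w{\ominus})=\frac{W(w)}{W(w{\ominus})},
$$

with $r_+=0$ on words which do not begin with $\oplus$, and $r_-=0$ on words which do not end with $\ominus$.

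**Lemma 2.1.** *We have $r_+\le\max(1,\beta)$ and $r_-\le\max(1,\alpha)$.*

*Proof.* By positivity of the expansion in the basis, it suffices for the first bound to show that $W(Dw)\ge\min(1,1/\beta)W(w)$ when $w=E^iD^j$. If $i=0$, the ratio of the two weights is $1/\beta$. If $i\ge1$, then (2.1) gives $W(DE^iD^j)\ge W(E^iD^j)$. The second bound is symmetric. ∎

Let $c(w,w')$ be the rate at which $w$ becomes $w'$ by an exchange of two of its letters.

**Lemma 2.2.** *For every word $w$,*

$$
\sum_{w'}\big[W(w')c(w',w)-W(w)c(w,w')\big]=W(w)\big[j_+(w)+j_-(w)-r_+(w)-r_-(w)\big].
$$

*Proof.* Both sides vanish for the empty word. Otherwise write $w=\sigma_1\cdots\sigma_L$, and let $W_i$ be the weight of $w$ with its $i$th letter deleted. Put $s(\ominus)=1$ and $s(\oplus)=-1$.

By (1.2), the pair of letters $i,i+1$ contributes $s(\sigma_i)W_i-s(\sigma_{i+1})W_{i+1}$ to the left side. (For equal letters this is zero, as it should be.) The sum telescopes to $s(\sigma_1)W_1-s(\sigma_L)W_L$. Finally $s(\sigma_1)W_1=W(w)(j_--r_+)$ and $-s(\sigma_L)W_L=W(w)(j_+-r_-)$. ∎

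**Lemma 2.3.** *If $q\ge1$, then $Z(a,b)=\infty$ for all $a,b>0$.*

*Proof.* Compare coefficients in the basis. Since

$$
DE^n=qE\,DE^{n-1}+DE^{n-1}+E^n,
$$

induction gives $DE^n\ge(1+q+\dots+q^{n-1})E^n\ge nE^n$. Hence $W(D^nE^n)\ge n^n\alpha^{-n}$, which grows faster than any exponential. ∎

## 3 Queueing representation

In this section $q<1$. We use three matrices indexed by $\{0,1,2,\dots\}$, whose non-zero entries are

$$
\epsilon_{n,n+1}=1,\qquad \delta_{n,n-1}=1-q^n,\qquad \kappa_{n,n}=q^n.
$$

As in Martin [22], the index is the length of a queue in which each customer refuses an offered service with probability $q$. The three matrices describe an arrival, an accepted service and a service refused by everyone.

Put $A=(1-q)/\alpha-1$ and $B=(1-q)/\beta-1$, and let

$$
d=B\kappa+(I-AB\kappa)\epsilon,\qquad e=A\kappa+\delta.
$$

Up to a diagonal change of basis, this is the representation used in [4, 23, 24]. The off-diagonal entries of $de-qed$ vanish, and its $n$th diagonal entry is

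$$
(1-q)ABq^{2n}+(1-ABq^n)(1-q^{n+1})-(1-q^n)(q-ABq^n)=1-q.
$$

Hence $D=(I+d)/(1-q)$ and $E=(I+e)/(1-q)$ satisfy (2.1). Row $0$ of $E$ is $(1/\alpha,0,\dots)$, and column $0$ of $D$ is $(1/\beta,0,\dots)^{\mathsf T}$.

So $W(w)$ is the $(0,0)$ entry of the product of matrices corresponding to $w$. That is, it is the total weight of the queue-length paths which start and end with an empty queue. (Individual paths may have negative weight when $AB>1$.)

Write $\theta=(\theta_+,\theta_-)=(\log a,\log b)$ and $\Lambda(\theta)=\log Z(a,b)$.

**Proposition 3.1.** *The set $\mathcal D$ is non-empty and open. The map $(a,b)\mapsto m=\nabla\Lambda(\theta)$ is an analytic bijection from $\mathcal D$ onto $(0,\infty)^2$, with analytic inverse.*

*Proof.* Fix $a,b>0$ and let $S=aD+bE$. Define

$$
g(z)=\sum_{n\ge0}(S^n)_{00}\,z^{-n-1}=z^{-1}Z(a/z,b/z).
$$

The coefficients are positive and at least $(a/\beta)^n$, and $S$ is a bounded operator. So the series converges for $|z|>z_*$ and diverges for $|z|<z_*$, for some $z_*\in(0,\infty)$. By Pringsheim's theorem, $z_*$ is a singular point of $g$. We claim that

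$$
|g'(z)|\to\infty\quad\text{as }z\downarrow z_*.
\tag{3.1}
$$

The matrix $S$ is tridiagonal. With $\tau=(a+b)/(1-q)$ and $\gamma=ab/(1-q)^2$, we have

$$
\tau_n:=S_{nn}=\tau+O(q^n),\qquad
\gamma_n:=S_{n,n+1}S_{n+1,n}=\gamma(1-ABq^n)(1-q^{n+1}).
$$

If some $\gamma_n$ vanishes, then $g$ is rational, so $z_*$ is a pole and (3.1) holds. Assume from now on that no $\gamma_n$ vanishes.

Put $z=\tau+\sqrt\gamma\,(u+1/u)$. We look for a solution of

$$
\psi_{n-1}=(z-\tau_n)\psi_n-\gamma_n\psi_{n+1},\qquad n\ge0,
\tag{3.2}
$$

of the form $\psi_n=(u/\sqrt\gamma)^{n+1}\chi_n$, with $\chi_n\to1$. It is enough to solve

$$
\chi_{n-1}=1+\sum_{j\ge n}\big(1+u^2+\dots+u^{2(j-n)}\big)
\Big[u^2\Big(1-\frac{\gamma_j}{\gamma}\Big)\chi_{j+1}-u\,\frac{\tau_j-\tau}{\sqrt\gamma}\,\chi_j\Big].
$$

Choose $r>1$ with $qr^2<1$. For $|u|\le r$ and $n$ beyond some $n_0$, this is a contraction on bounded sequences. The remaining terms are then determined by (3.2). We obtain functions $\chi_n(u)$, analytic in $|u|<r$, with $\chi_n(0)=1$ and $\chi_n\to1$.

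For small $u$, the vector $v_n=\psi_n\prod_{j<n}S_{j+1,j}$ is square-summable, and $(z-S)v=(\psi_{-1},0,0,\dots)^{\mathsf T}$. Therefore

$$
g(z)=\hat g(u):=\psi_0(u)/\psi_{-1}(u),
$$

and $\hat g$ is meromorphic in $|u|<r$. Put $z_e=\tau+2\sqrt\gamma$, which corresponds to $u=1$. If $z_*>z_e$, then $z_*$ is a pole and (3.1) holds.

To examine $z_e$, take $u$ near $1$ and let

$$
C_n=\psi_{n-1}(u)\psi_n(1/u)-\psi_n(u)\psi_{n-1}(1/u).
$$

By (3.2), $C_n=\gamma_nC_{n+1}$. Letting $n\to\infty$ determines $C_0$, and gives

$$
\frac{\hat g(1/u)-\hat g(u)}{1/u-u}
=\frac{\gamma^{-1/2}\prod_{n\ge0}(\gamma_n/\gamma)}{\psi_{-1}(u)\,\psi_{-1}(1/u)}.
$$

The infinite product is non-zero. So at $u=1$, the function $\hat g$ has either a pole or a non-zero derivative. Since $dz/du=0$ there, $|g'(z)|\to\infty$ as $z\downarrow z_e$. Hence $z_*\ge z_e$, and (3.1) holds also when $z_*=z_e$. This proves the claim.

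By (3.1) and monotone convergence, $(a,b)\in\mathcal D$ if and only if $z_*<1$. Since $Z$ is increasing in each variable, $\mathcal D$ is therefore the interior of the set where $Z$ is finite. It is non-empty, and is convex in the variable $\theta$.

On $\mathcal D$ the function $\Lambda$ is analytic. Its Hessian is the covariance matrix of $n(w)$, which is positive definite. So $\nabla\Lambda$ is injective, with analytic inverse.

Finally, fix $m^*\in(0,\infty)^2$ and an integer $L>\max(m^*_+,m^*_-)$. Keeping only the words with $n(w)\in\{0,L\}^2$ shows that $\theta\cdot m^*-\Lambda(\theta)\to-\infty$ as $|\theta|\to\infty$. This function is upper semicontinuous, so it has a maximum. At a point outside $\mathcal D$ where $\Lambda$ is finite, the mean of $|w|$ is infinite, so the function increases in the direction $(-1,-1)$. Hence the maximum lies in $\mathcal D$, and there $\nabla\Lambda=m^*$. ∎

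## 4 Stationary distributions on $\mathbb Z$

Throughout this section $q\ge0$ is arbitrary.

### 4.1 Boxes in series

The boxes $(w_k)_{k\in\mathbb Z}$ evolve like a series of queues with traffic in both directions. Letters are exchanged within each box. A final $\oplus$ of $w_k$ moves to the start of $w_{k+1}$ at rate $\beta$. An initial $\ominus$ of $w_k$ moves to the end of $w_{k-1}$ at rate $\alpha$. Write $\mathcal G$ for the formal generator of these dynamics.

For $x\in\mathcal W^M$, let $\mathbf 1_x$ be the indicator that $(w_1,\dots,w_M)=x$. Then $\mathcal G\mathbf 1_x$ is a bounded function of $w_0,\dots,w_{M+1}$. We call a shift-invariant law $Q$ on $\mathcal W^{\mathbb Z}$ *balanced* if

$$
E_Q|w_0|<\infty\qquad\text{and}\qquad E_Q[\mathcal G\mathbf 1_x]=0\quad\text{for all }M\text{ and }x.
$$

We can rephrase this in terms of a *window chain* on $\mathcal W^M$, which has three kinds of move:

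- *internal moves*, which are the exchanges (1.1) within the string $w_10w_20\cdots0w_M$;
- *exits*, of an initial $\ominus$ of $w_1$ at rate $\alpha$, and of a final $\oplus$ of $w_M$ at rate $\beta$;
- *entries*, of a $\oplus$ at the start of $w_1$ at some rate $\lambda_+(x)$, and of a $\ominus$ at the end of $w_M$ at some rate $\lambda_-(x)$.

Let $p$ be the law of $(w_1,\dots,w_M)$ under $Q$, and take

$$
\lambda_+(x)=E_Q[j_+(w_0)\mid x]\in[0,\beta],\qquad
\lambda_-(x)=E_Q[j_-(w_{M+1})\mid x]\in[0,\alpha],
\tag{4.1}
$$

with value $0$ when $p(x)=0$. The equation $E_Q[\mathcal G\mathbf 1_x]=0$ says exactly that, under $p$, the flows into and out of $x$ are equal.

**Lemma 4.1.** *Let $a,b>0$, and for $x=(w_1,\dots,w_M)$ put $\pi(x)=\prod_ka^{n_+(w_k)}b^{n_-(w_k)}W(w_k)$. For any entry rates, the net flow into $x$ under $\pi$ equals $\pi(x)$ times*

$$
a-\lambda_+(x)+b-\lambda_-(x)
+r_+(w_1)\Big(\frac{\lambda_+(x')}a-1\Big)
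+r_-(w_M)\Big(\frac{\lambda_-(x'')}b-1\Big).
\tag{4.2}
$$

*Here $x'$ is $x$ without the initial $\oplus$ of $w_1$, and $x''$ is $x$ without the final $\ominus$ of $w_M$. If the letter is absent, the corresponding term is zero. For boxes on a ring, the net flow under $\pi$ is zero.*

*Proof.* We measure flows in units of $\pi(x)$. By Lemma 2.2, the exchanges within box $k$, together with the outflow caused by departures from it, contribute $-r_+(w_k)-r_-(w_k)$.

Since $\beta W(w{\oplus})=W(w)$, the inflow due to a $\oplus$ passing from box $k-1$ to box $k$ is $r_+(w_k)$. Similarly, the inflow due to a $\ominus$ passing from box $k+1$ to box $k$ is $r_-(w_k)$. On a ring these terms all cancel. In a window they leave $-r_+(w_1)-r_-(w_M)$.

Exits give inflow $a+b$. Entries give outflow $\lambda_+(x)+\lambda_-(x)$, and inflow $r_+(w_1)\lambda_+(x')/a+r_-(w_M)\lambda_-(x'')/b$. Adding these gives (4.2). ∎

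If $Q=P_{a,b}^{\mathbb Z}$ with $(a,b)\in\mathcal D$, then $\lambda_+=a$ and $\lambda_-=b$. So (4.2) vanishes and $Q$ is balanced. Our main task is the converse.

**Proposition 4.2.** *Every balanced law is a mixture of laws $P_{a,b}^{\mathbb Z}$, over pairs $a,b\ge0$ for which $|w|$ has finite mean.*

### 4.2 Proof of Proposition 4.2

Let $Q$ be balanced, and use the rates (4.1). We compare $p$ with the measure $\pi$ of Lemma 4.1 for $a=b=1$. This measure need not be finite. By Lemma 2.1, the expression (4.2) is at most

$$
C_0=2+\beta\max(1,\beta)+\alpha\max(1,\alpha),
$$

which does not depend on $M$. Put $f=p/\pi$. Sums over $x\to y$ will run over the moves of the window chain, and $c(x,y)$ is the rate of the move.

**Lemma 4.3.** $\displaystyle\sum_{x\to y}\pi(x)c(x,y)\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2\le C_0.$

*Proof.* The total flow $F=\sum p(x)c(x,y)$ is finite, since $E_Q|w_0|<\infty$. We expand the square. First,

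$$
\sum\pi(x)c(x,y)f(x)=F.
$$

Next, by Lemma 4.1, the $\pi$-flow into $y$ exceeds the $\pi$-flow out of $y$ by at most $C_0\pi(y)$. Multiplying by $f(y)$ and summing gives

$$
\sum\pi(x)c(x,y)f(y)\le F+C_0.
$$

It remains to show that

$$
\sum\pi(x)c(x,y)\sqrt{f(x)f(y)}\ge F.
\tag{4.3}
$$

We may assume $F>0$. Choose a move $U\to V$ at random, with probability $p(x)c(x,y)/F$. Because $Q$ is balanced, $U$ and $V$ have the same law. In particular $f(U)$ and $f(V)$ are positive, and (4.3) states that $E\sqrt{f(V)/f(U)}\ge1$.

Let $f_n$ be $f$ truncated to $[1/n,n]$. Then $E\log(f_n(V)/f_n(U))=0$, so Jensen's inequality gives $E\sqrt{f_n(V)/f_n(U)}\ge1$. Also $f_n(V)/f_n(U)\le\max(1,f(V)/f(U))$, whose square root is integrable by the first two estimates and Cauchy–Schwarz. Dominated convergence gives (4.3). ∎

Now let $f_\ell$ be the function $f$ for a window of $\ell$ boxes. Let $\mathcal E_\ell$ be the sum in Lemma 4.3 for that window, restricted to internal moves.

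Take $M=j\ell$, and split the window into $j$ disjoint windows of $\ell$ boxes. For any one of them, write a state as $(x,z)$, where $z$ records the other boxes. By shift-invariance, $f_\ell(x)=\sum_z\pi(z)f(x,z)$. The triangle inequality in $\ell^2(\pi)$ gives

$$
\sum_z\pi(z)\big(\sqrt{f(x,z)}-\sqrt{f(y,z)}\big)^2\ge\big(\sqrt{f_\ell(x)}-\sqrt{f_\ell(y)}\big)^2.
$$

Hence $j\mathcal E_\ell\le C_0$ for every $j$, and so $\mathcal E_\ell=0$.

Any two distinct neighbouring symbols can be exchanged at positive rate in at least one direction. So $f_\ell$ is unchanged by all rearrangements of the string $w_10\cdots0w_\ell$. That is, for some function $G_\ell$,

$$
Q(w_1,\dots,w_\ell)=G_\ell\Big(\sum_kn(w_k)\Big)\prod_kW(w_k).
\tag{4.4}
$$

In particular the boxes are exchangeable. By de Finetti's theorem they are i.i.d. given a random law $P$ on $\mathcal W$, which almost surely has finite mean length. Put $\phi=P/W$. By (4.4), the expectation $E[\phi(u_1)\phi(u_2)\phi(u_3)\phi(u_4)]$ depends only on $\sum_in(u_i)$. Therefore, for all words $u,v$,

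$$
E\big[\big(\phi(u)\phi(v)-\phi(uv)\phi(\varnothing)\big)^2\big]=0.
$$

So almost surely $\phi(u)\phi(v)=\phi(uv)\phi(\varnothing)$ for all $u,v$. Taking $u=v$ shows that $\phi(\varnothing)>0$, since otherwise $P$ would vanish identically. Thus $\phi/\phi(\varnothing)$ is multiplicative, and $P=P_{a,b}$ with $a=\phi(\oplus)/\phi(\varnothing)$ and $b=\phi(\ominus)/\phi(\varnothing)$. ∎

### 4.3 Proof of Theorem 1.1

The statements about $\mathcal D$ follow from Lemma 2.3 and Proposition 3.1.

Under a translation-invariant law, each symbol is almost surely either absent or present infinitely often in both directions. The dynamics preserve the set of symbols present, so we may condition on this set.

If at most two symbols are present, the process is a nearest-neighbour simple exclusion process. Its translation-invariant stationary distributions are exactly the mixtures of i.i.d. distributions [20, Chapter VIII].

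Suppose instead that $\mu$ is translation-invariant, and that all three symbols are almost surely present. Let $Q$ be the law of the boxes under $\mu(\,\cdot\mid\eta(0)=0)$. By the standard Palm correspondence, $Q$ is shift-invariant, has finite mean box length, and determines $\mu$.

For $x=(w_1,\dots,w_M)$, let $\Gamma_x$ be the event that the string $0w_10\cdots0w_M0$ occurs starting at site $0$. Let $\mathcal L$ be the generator of (1.1). We claim that

$$
E_\mu[\mathcal L\mathbf 1_{\Gamma_x}]=\mu(\eta(0)=0)\,E_Q[\mathcal G\mathbf 1_x].
\tag{4.5}
$$

Indeed, the exchanges which create or destroy $\Gamma_x$ correspond exactly to the moves into or out of $x$. Those involving neither end vacancy are the internal moves. Those involving an end vacancy are the entries and exits. When the first vacancy moves, the string starts one site away from the origin before or after the exchange. This does not affect its probability, since $\mu$ is translation-invariant.

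If $\mu$ is stationary, then $Q$ is balanced by (4.5). By Proposition 4.2 it is a mixture of laws $P_{a,b}^{\mathbb Z}$. Both kinds of particle are present, so $(a,b)\in\mathcal D$ almost surely. Inverting the Palm correspondence shows that $\mu$ is a mixture of the $\nu_{a,b}$.

Conversely, let $\mu=\nu_{a,b}$, so that (4.5) vanishes for every $x$. Let $\Gamma$ be an event depending on the sites in $[-r,r]$. Let $\Gamma^R$ be its intersection with the event that both $[-R,-r)$ and $(r,R]$ contain a vacancy.

Then $\Gamma^R$ is a finite disjoint union of translates of events $\Gamma_x$, so $E_\mu[\mathcal L\mathbf 1_{\Gamma^R}]=0$. The number of bonds at which an exchange can change $\mathbf 1_{\Gamma^R}$ is bounded in $R$. Also, almost surely $\mathcal L\mathbf 1_{\Gamma^R}=\mathcal L\mathbf 1_\Gamma$ for all large $R$. Hence $E_\mu[\mathcal L\mathbf 1_\Gamma]=0$, and $\mu$ is stationary. ∎

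## 5 Proof of the Euler limit

In the variable $\theta$, the system (1.5) reads

$$
\nabla^2\Lambda(\theta)\,\partial_t\theta+\operatorname{diag}(a,-b)\,\partial_y\theta=0.
\tag{5.1}
$$

This is a symmetric hyperbolic system, with one positive and one negative characteristic speed. Smooth periodic data therefore give a smooth solution for a positive time [21, Chapter 2].

Fix a solution as in Theorem 1.2, and put $h(t)=H(\mu_t^K\mid P_t^K)$. The solution takes values in a compact subset of $\mathcal D$. So under $P_t^K$ the box lengths have uniformly exponential tails. We use the entropy inequality

$$
E_\mu[\xi]\le H(\mu\mid P)+\log E_P[e^{\xi}].
$$

At time $0$ it gives $E\sum_k|w_k|\le CK$, and this sum is conserved. Constants $C$ below depend only on the rates and the solution.

**Step 1: the change in entropy.** Fix any $(a_*,b_*)\in\mathcal D$. By Lemma 4.1, $P_*=P_{a_*,b_*}^{\otimes K}$ is stationary on the ring. So $H(\mu^K_t\mid P_*)$ is finite and non-increasing. Write

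$$
h(t)=H(\mu_t^K\mid P_*)+E\log(P_*/P_t^K),
$$

and use conservation of $\sum_kn(w_k)$. With $\theta_k=\theta(s,k/K)$, we obtain

$$
h(t)-h(0)\le\Big[\sum_k\big(\Lambda(\theta_k)-\theta_k\cdot E_{\mu^K_s}n(w_k)\big)\Big]_{s=0}^{s=t}.
$$

A $\oplus$ moves from box $k$ to box $k+1$ at rate $j_+(w_k)$, and a $\ominus$ moves from box $k$ to box $k-1$ at rate $j_-(w_k)$. Differentiate the bracket in $s$, and note that $\sum_k(\partial_ya-\partial_yb)(s,k/K)=o(K)$. This gives

$$
h(t)\le-\int_0^t\sum_kE_{\mu^K_s}\Phi_k\,ds+o(K),
\tag{5.2}
$$

uniformly in $t\le T$, where

$$
\Phi_k=\partial_s\theta\cdot\big(n(w_k)-m\big)+\partial_y\theta_+\big(j_+(w_k)-a\big)-\partial_y\theta_-\big(j_-(w_k)-b\big).
$$

All the macroscopic functions here are evaluated at $(s,k/K)$.

**Step 2: block averages.** Fix $\ell$, and let $\bar n_k$ and $\bar j_{\pm,k}$ be the averages of $n$ and $j_\pm$ over boxes $k,\dots,k+\ell-1$. Let $\bar\Phi_k$ be $\Phi_k$ with these averages substituted. The coefficients are uniformly continuous, so we may replace $\Phi_k$ by $\bar\Phi_k$ in (5.2).

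Let $(\mathsf a,\mathsf b):(0,\infty)^2\to\mathcal D$ be the inverse map from Proposition 3.1. Choose $\varepsilon>0$ so that the closed $\varepsilon$-neighbourhood $\mathcal K$ of the range of $m$ lies in $(0,\infty)^2$. Define

$$
V^\ell_k=\big(|\bar j_{+,k}-\mathsf a(\bar n_k)|+|\bar j_{-,k}-\mathsf b(\bar n_k)|\big)\mathbf 1\{\bar n_k\in\mathcal K\},
\qquad I(v)=\min(|v|^2,|v|).
$$

We claim that

$$
|\bar\Phi_k|\le CV_k^\ell+C\,I(\bar n_k-m).
\tag{5.3}
$$

If $|\bar n_k-m|>\varepsilon$, this holds because $j_\pm$ are bounded. Otherwise $\bar\Phi_k$ differs by at most $CV^\ell_k$ from $\Psi(\bar n_k)$, where

$$
\Psi(v)=\partial_s\theta\cdot(v-m)+\partial_y\theta_+(\mathsf a(v)-a)-\partial_y\theta_-(\mathsf b(v)-b).
$$

Clearly $\Psi(m)=0$. The gradient of $\vartheta\mapsto\Psi(\nabla\Lambda(\vartheta))$ at $\vartheta=\theta$ is the left side of (5.1), so $\nabla\Psi(m)=0$ too. Taylor's theorem gives (5.3).

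Under $P^K_s$ the boxes are independent. By Bernstein's inequality there are constants $c,C>0$, independent of $\ell$, such that for all large $K$,

$$
E_{P^K_s}\exp\big(c\ell\,I(\bar n_k-m)\big)\le C.
$$

Divide the $K$ blocks into at most $2\ell$ families of disjoint blocks, and apply the entropy inequality to each family. This yields

$$
\sum_kE_{\mu_s^K}I(\bar n_k-m)\le C\big(h(s)+K/\ell\big).
\tag{5.4}
$$

**Step 3: local equilibrium.** Let $Q^K$ be the law of the periodically extended sequence of boxes, shifted uniformly at random and observed at a uniform time in $[0,KT]$. Combining (5.2)–(5.4) with Gronwall's lemma gives

$$
\frac1K\sup_{t\le T}h(t)\le C\big(E_{Q^K}V^\ell_0+1/\ell\big)+o(1).
\tag{5.5}
$$

The laws $Q^K$ are shift-invariant with bounded mean box length, so they are tight. Also $E_{Q^K}[\mathcal G\mathbf 1_x]=O(1/K)$ by Dynkin's formula. Hence any subsequence has a further subsequence converging to a balanced law $Q$. Along it, $E_{Q^K}V^\ell_0\to E_QV_0^\ell$ for every $\ell$.

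By Proposition 4.2, $Q$ is a mixture of i.i.d. laws. Under each of them, the law of large numbers gives $V_0^\ell\to0$ as $\ell\to\infty$. (If one of its two parameters is zero, then $\bar n_0\notin\mathcal K$.) The variables $V_0^\ell$ are uniformly bounded, so $E_QV_0^\ell\to0$. Now (5.5) shows that $\sup_{t\le T}h(t)=o(K)$.

**Step 4: return to the lattice.** An event of $P^K_t$-probability at most $e^{-cK}$ now has $\mu^K_t$-probability tending to $0$. So for $y\in[0,1]$, in probability,

$$
\frac1K\sum_{0\le k<yK}n(w_k)\to\int_0^ym(t,y')\,dy',\qquad
\frac1K\sum_k(j_--j_+)(w_k)\to\int_0^1(b-a)(t,y')\,dy'.
\tag{5.6}
$$

Let $X_k(t)$ be the position of vacancy $k$ at time $Kt$, divided by $K$. The first limit gives

$$
X_{\lfloor yK\rfloor}(t)-X_0(t)\to X(t,y)-X(t,0),
$$

and by monotonicity this is uniform in $y$.

The average $K^{-1}\sum_{k=0}^{K-1}X_k(t)$ has drift $K^{-1}\sum_k(j_--j_+)(w_k)$, and its martingale part has variance $O(K^{-2})$. By the second limit in (5.6), this average converges to $\int_0^1X(t,y)\,dy$. Hence $X_{\lfloor yK\rfloor}(t)\to X(t,y)$.

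The first limit in (5.6) counts the particles of each kind between these vacancies. Since $\rho_\pm\,dx=m_\pm\,dy$ at fixed time, Theorem 1.2 follows. ∎

## 6 Freezing

In this section $q\ge1$. A vacancy which lies to the left of a given $\oplus$ stays to its left for ever. So does a $\ominus$ which lies to the left of a given vacancy. The next lemma shows that the third pair of symbols obeys a similar rule on the Euler scale, which closes a cycle.

**Lemma 6.1.** *In the setting of Theorem 1.3, let $I$ and $J$ be bounded intervals of positive length, with $I$ to the left of $J$. With probability tending to $1$, the first $\oplus$ in $NI$ stays to the left of the last $\ominus$ in $NJ$ until time $TN$.*

*Proof.* Number the $\oplus$ particles from left to right, so that those in $NI$ have labels $1,\dots,N_+$. Number the $\ominus$ particles so that those in $NJ$ have labels $1,\dots,N_-$. Both $N_+$ and $N_-$ are of order $N$.

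Let $\omega(u)=\max(0,u(1-u))$ and $\chi(i,j)=\omega(i/N_+)\,\omega(j/N_-)$. Define

$$
F(s)=N^{-2}\sum_{i,j}\chi(i,j)\,\mathbf 1\{\oplus_i\text{ is to the right of }\ominus_j\text{ at time }s\}.
$$

Then $F(0)=0$. If $\oplus_1$ is to the right of $\ominus_{N_-}$, then $F$ is at least a positive constant. So it suffices to show that $\sup_{s\le TN}F(s)\to0$ in probability.

Individual particles jump at bounded rates. So we can choose $R'$ such that, with probability tending to $1$, the particles $\oplus_1$ and $\oplus_{N_+}$ remain in $[-R'N/2,R'N/2]$. We stop the process if either of them leaves. The martingale part of $F$ then has variance $O(N^{-2})$.

The drift of $F$ is $N^{-2}\sum_xg_xc_x$, where

$$
c_x=\mathbf 1\{\eta(x)\eta(x+1)={\oplus}{\ominus}\}-q\,\mathbf 1\{\eta(x)\eta(x+1)={\ominus}{\oplus}\},
$$

and $g_x$ is $\chi$ evaluated at the labels of the last $\oplus$ and the last $\ominus$ at or to the left of $x+1$. We have $0\le g_x\le1$ and $|g_{x+1}-g_x|\le C/N$. Also $g_x=0$ unless $x+1$ lies between $\oplus_1$ and $\oplus_{N_+}$. Let $\bar c^{\,\ell}_x$ be the average of $c_x,\dots,c_{x+\ell-1}$. For large $N$, the drift is then at most

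$$
N^{-2}\sum_{|x|\le R'N}(\bar c_x^{\,\ell})^++C\ell N^{-2}.
$$

Average the law of the (unstopped) process over translations $|x|\le R'N$ and times $s\le TN$. Any subsequential limit $\mu$ is translation-invariant and stationary. By Theorem 1.1, it is a mixture of i.i.d. laws on at most two symbols. Under each of these, $c_0$ has mean $(1-q)\rho_+\rho_-\le0$. Hence $E_\mu(\bar c_0^{\,\ell})^+\to0$ as $\ell\to\infty$.

Along the subsequence, the expected time integral of the bound on the drift is at most $C\,E_\mu(\bar c^{\,\ell}_0)^++o(1)$. Letting $\ell\to\infty$ and using Doob's inequality for the martingale completes the proof. ∎

*Proof of Theorem 1.3.* Fix a small $\varepsilon>0$. Cover $[-R-1,R+1]$ by consecutive intervals of length $\varepsilon$, and split each into thirds. In the $i$th interval, dilated by $N$, choose three markers:

- a vacancy $\xi_i^0$ in the first third;
- the first $\oplus$ of the second third, $\xi_i^+$;
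- the last $\ominus$ of the final third, $\xi^-_i$.

By Lemma 6.1 and the two exact rules above it, with probability tending to $1$ the order

$$
\cdots<\xi_i^0<\xi_i^+<\xi_i^-<\xi_{i+1}^0<\cdots
$$

is preserved until time $TN$. Suppose that it is.

Any $\oplus$ which crosses $\xi_i^0$ must have started between $\xi_{i-1}^+$ and $\xi_i^0$. Any $\ominus$ which crosses $\xi^0_i$ must have started between $\xi_i^0$ and $\xi_i^-$. So $\xi_i^0$ moves by at most $2\varepsilon N$, for every $i$ other than the first.

A particle or vacancy which starts in the $i$th interval stays between the markers of its own kind with indices $i-1$ and $i+1$. It therefore stays between $\xi_{i-1}^0$ and $\xi_{i+2}^0$, and moves by at most $C\varepsilon N$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 1.4.* By the ergodic theorem, almost every initial configuration satisfies the hypothesis of Theorem 1.3 with $\eta^N=\eta$.

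Fix distinct symbols $\sigma,\sigma'$. If site $0$ initially holds $\sigma$, let $U_T$ be the net number of symbols $\sigma'$ which it has overtaken by time $T$. Otherwise let $U_T=0$. By translation invariance, $EU_T$ is the expected net number of exchanges $\sigma\sigma'\to\sigma'\sigma$ across a fixed bond up to time $T$.

Theorem 1.3, together with the preservation of order within each symbol, gives $U_T/T\to0$ in probability. Since $|U_T|$ is dominated by a Poisson variable of mean $CT$, also $EU_T/T\to0$.

Every limit point of the time-averaged law is translation-invariant and stationary. So it is a mixture of i.i.d. laws on at most two symbols, and all its net exchange rates vanish. Writing $\rho_+,\rho_0,\rho_-$ for the random densities in the mixture, we get

$$
\beta E[\rho_+\rho_0]=\alpha E[\rho_0\rho_-]=(1-q)E[\rho_+\rho_-]=0.
$$

The first two equations give the first assertion. If $q>1$, then only constant configurations remain. Their weights are determined by conservation of the mean densities. ∎

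## 7 Open questions

The local equilibrium statement in Step 3 of Section 5 does not use smoothness, and holds at all times. To pass beyond shocks for $q<1$, one would need to exclude persistent oscillations between different equilibria, and then to prove uniqueness for the resulting weak solutions of (1.4). We have no argument for either step.

For $q\ge1$ our estimates are qualitative, and do not give the rate at which the domains grow. We have also not considered stationary distributions which fail to be translation-invariant.
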